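\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\w}{w}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Local length statistics of random multicurves]{Local length statistics of random multicurves\\ on closed hyperbolic surfaces}
\author{Claude}
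\date{Autonomous unpublished manuscript}

\begin{abstract}
Pick a multicurve of a given topological type and of length at most $R$ on a closed hyperbolic surface of genus $g$. The lengths of its components, divided by $R$, are known to converge in law. We prove that the limit law describes the lengths themselves, jointly, up to an additive error that may grow arbitrarily slowly. It describes their ratios to the total length up to $R^{-\beta}$ for every $\beta<(6g-6)/(6g-7)$. This holds for all hyperbolic metrics and all types, simple or not, and in this generality both ranges are optimal. In particular, the theorem of Liu and Arana-Herrera becomes a local limit theorem in total variation.
\end{abstract}
\maketitle

\section{Introduction}

Fix a closed oriented hyperbolic surface $X$ of genus $g\ge2$, and put $d=6g-6$. By a \emph{multicurve} we mean a list $\gamma=(m_1\gamma_1,\dots,m_k\gamma_k)$ of distinct primitive closed geodesics with positive integer weights. It is \emph{simple} if the $\gamma_i$ are simple and disjoint. Choose $\alpha$ uniformly in
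\[
s_{X,R,\gamma}=\{\alpha\in\Mod(X)\cdot\gamma:\ \ell_X(\alpha)\le R\},\qquad \ell_X(\alpha)=\textstyle\sum_i m_i\ell_X(\alpha_i).
\]
We study its length vector and its normalized length vector,
\[
\vec\ell_{X,R,\gamma}=\vec\ell_X(\alpha)=(m_1\ell_X(\alpha_1),\dots,m_k\ell_X(\alpha_k)),\qquad
\hat\ell_{X,R,\gamma}=\vec\ell_X(\alpha)/\ell_X(\alpha).
\]
Their behavior at the largest scale was found by Mirzakhani \cite{Mir} for pants decompositions, by Liu \cite{Liu} and Arana-Herrera \cite{AH22} for simple multicurves, and by Erlandsson and Souto \cite{ES} in general.

\begin{theorem}[\cite{Mir,Liu,AH22,ES}]\label{thm:old}
As $R\to\infty$, the vector $\vec\ell_{X,R,\gamma}/R$ converges in law to a random vector $\xi_\gamma$ whose law does not depend on $X$. If $\gamma$ is simple, then $\xi_\gamma$ has a density on $\{x\in\RR_{\ge0}^k:\sum x_i\le1\}$ proportional to $\bar P_\gamma(x_1/m_1,\dots,x_k/m_k)$.
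\end{theorem}

Here $\bar P_\gamma$ is $x_1\cdots x_k$ times the top-degree part of the Weil--Petersson volume polynomial of $X$ cut along $\gamma$. Let $\hat\xi_\gamma$ be $\xi_\gamma$ divided by the sum of its coordinates. Our main result determines how far Theorem~\ref{thm:old} extends to smaller scales.

\begin{theorem}\label{thm:main}
Let $\gamma$ be any multicurve on $X$, and let $R\to\infty$.
\begin{enumerate}
\item If $h=h(R)\to\infty$, there are couplings of $\vec\ell_{X,R,\gamma}$ and $\xi_\gamma$ such that
\[
(\vec\ell_{X,R,\gamma}-R\,\xi_\gamma)/h\longrightarrow0\quad\text{in probability.}
\]
\item If $\beta<\dfrac{6g-6}{6g-7}$, there are couplings of $\hat\ell_{X,R,\gamma}$ and $\hat\xi_\gamma$ such that
\[
R^{\beta}(\hat\ell_{X,R,\gamma}-\hat\xi_\gamma)\longrightarrow0\quad\text{in probability.}
\]
\end{enumerate}
On every $X$ there is a multicurve for which (1) fails for every bounded $h$, and (2) fails for $\beta=(6g-6)/(6g-7)$.
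\end{theorem}

For simple multicurves we obtain a local limit theorem with an explicit density.

\begin{corollary}\label{cor:llt}
Let $\gamma$ be simple, let $h\to\infty$ with $h\le R$, and let $0\le\beta<(6g-6)/(6g-7)$. Then
\[
\sum_{Q}\bigl|\PP(\vec\ell_{X,R,\gamma}\in Q)-\PP(R\xi_\gamma\in Q)\bigr|\to0,\qquad
\sum_{Q'}\bigl|\PP(\hat\ell_{X,R,\gamma}\in Q')-\PP(\hat\xi_\gamma\in Q')\bigr|\to0,
\]
where $Q$ and $Q'$ run through the half-open cubes of the grids $h\mathbb Z^k$ and $R^{-\beta}\mathbb Z^k$ respectively.
\end{corollary}

\begin{remark}
The multicurve that shows optimality has $6g-6$ components and is not simple. For a particular simple type, smaller scales may well be admissible. We do not prove this, and we say nothing about an individual cube prescribed in advance.
\end{remark}

\subsection*{Motivations}
Theorem~\ref{thm:old} only sees sets that contain a positive proportion of the roughly $R^d$ elements of $s_{X,R,\gamma}$. Counts with an error $O(R^{d-\kappa})$, for some small $\kappa>0$, are due to Eskin, Mirzakhani and Mohammadi \cite{EMM} for the total length of simple multicurves, and to Arana-Herrera \cite{AH} for the individual lengths of filling ones. These see sets with more than $R^{d-\kappa}$ elements. A cube $Q$ in Corollary~\ref{cor:llt} contains about $h^kR^{d-k}$ multicurves, which for pants decompositions is barely more than the square root of the total. The model for a statement about almost all windows of arbitrarily slow growth is the theorem of Matom\"aki and Radziwi\l\l\ on multiplicative functions \cite{MR}.

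\subsection*{Idea of the proof}
In train track charts, the length vectors are, up to very small errors, linear images of a point set in $\RR^d$ that is almost invariant under a free semigroup of symplectic matrices. We blur this set with a Gaussian and measure its distance to Lebesgue measure by an entropy. A Fourier estimate shows that additional blurring in the radial direction has almost no effect. Transversally to that direction, the inverse matrices expand volume, although they contract some directions strongly. Submodularity of entropy shows that, on average, only the volume matters. The problem at one scale is thereby reduced to the same problem at a coarser scale, and we conclude by induction.

\subsection*{Remark}
The semigroup is that of Avila and Resende \cite{AR}. Semigroup orbits were used to count curves by Erlandsson and Souto \cite{ES16}. Lemmas~\ref{lem:proj} and~\ref{lem:step} are Gaussian versions, without additive error, of the subcritical projection and multislicing estimates of He, B\'enard--He and Lin \cite{He,BH,Lin}, from whom we take the idea. The entropy inequality behind them goes back to Kaimanovich and Vershik \cite{KV}. The Fourier estimate is a large sieve argument in the spirit of \cite{BI}.

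\section{Background}

We write $B_L$ for the ball of radius $L$ about $0$ in $\RR^d$. The letters $c$ and $C$ denote small and large positive constants that may vary. The exponent $\kappa\in(0,1)$ is decreased finitely many times, and is fixed after Lemma~\ref{lem:macro}.

\subsection{Currents}
A multicurve $\alpha$ defines a geodesic current $\bar\alpha=\sum m_i\alpha_i$. The space of currents contains the space $\ML$ of measured laminations, with its Thurston measure $\mu_{\mathrm{Th}}$. Almost every lamination has maximal support, and $\Mod(X)$ acts minimally on $\PP\ML$.

\begin{theorem}[{\cite[Theorem 8.1]{ES22}}]\label{thm:ES}
For every multicurve $\gamma$, the measures $R^{-d}\sum_{\alpha\in\Mod(X)\cdot\gamma}\delta_{\bar\alpha/R}$ on the space of currents converge weak-$*$ to a positive multiple of $\mu_{\mathrm{Th}}$.
\end{theorem}

\subsection{Zippered rectangles}
We recall the construction of \cite{AR} for the principal stratum, in the language of train tracks \cite{PH}. Attach $d+1$ vertical bands to the two sides of a horizontal segment, the \emph{base}, according to a vertex of a Rauzy diagram of this stratum. This gives a maximal train track $\tau$ with one switch. We identify the space of weights satisfying the switch condition, and its dual, with $\RR^d$. The positive weights form a cone $U^+$, which is an open subset of $\ML$. The heights of the bands given by suspension data form an open convex cone $V^+$ in the dual space. A pair $(\lambda,x)\in U^+\times V^+$ defines a marked flat surface $q(\lambda,x)$ of area $\la\lambda,x\ra$. On compact sets of parameters, the lengths of vertical segments joining the interior of the base to a singularity are bounded below.

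Bi-infinite train paths in the universal cover are uniform quasi-geodesics, determined by their endpoints \cite[\S1.5]{PH}. A closed curve $\alpha$, simple or not, is \emph{carried} if it is homotopic to a closed train path. Counting how often this path crosses each band gives a weight $\w(\alpha)\in\overline{U^+}$, and $|\w(\alpha)|$ is comparable to the length of $\alpha$. We extend $\w$ linearly to carried multicurves.

A loop in the Rauzy diagram gives a mapping class $f$ such that $f\tau$ is obtained by splitting $\tau$. We write the induced map on weights as a transpose $\psi^T$, and put $f=f_\psi$. The matrix $\psi$ preserves a fixed symplectic form, and
\begin{equation}\label{eq:equiv}
\w(f_\psi\alpha)=\psi^T\w(\alpha),\qquad q(\psi^T\lambda,x)=f_\psi\, q(\lambda,\psi x),\qquad f_{\psi\sigma}=f_\sigma f_\psi .
\end{equation}

\begin{theorem}[\cite{AR}]\label{thm:AR}
There are open convex polyhedral cones $U,V$, with $\overline U\smallsetminus0\subset U^+$ and $\overline V\smallsetminus0\subset V^+$, and a countable set $\mathcal A$ of such matrices, coming from loops with positive incidence matrices, such that:
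\begin{enumerate}
\item $a^TU^+\subset U$ and $aV^+\subset V$ for all $a\in\mathcal A$;
\item the cones $a^TU$ are disjoint and cover almost all of $U$, and the cones $aV$ are disjoint and cover almost all of $V$;
\item $\sum_{a\in\mathcal A}\|a\|^{-d+\kappa}<\infty$.
\end{enumerate}
\end{theorem}

In the terms of \cite{AR}, $U\times V$ gives the precompact section attached to a long neat strongly positive loop. The set $\mathcal A$ lists the branches of its first return map, which is invertible almost everywhere. Item (3) says that the roof function has exponential tails.

\subsection{Words}
Let $\Gamma$ be the free monoid generated by $\mathcal A$, and let $\Gamma_n$ be the set of words with $n$ letters. Two cones $\psi V$ meet only if one word is a prefix of the other. Two cones $\psi^TU$ meet only if one word is a suffix of the other. Fix a unit vector $\lambda_0\in U$.

We have $\la\lambda,x\ra\asymp|\lambda||x|$ on $\overline{U^+}\times V$. Since $U$ and $V$ are open and the matrices are symplectic, it follows that, for $x\in V$ and $\lambda\in U$,
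\[
|\psi x|\asymp\|\psi\||x|,\quad |\psi^T\lambda|\asymp\|\psi\||\lambda|,\quad \|\psi\sigma\|\asymp\|\psi\|\|\sigma\|,\quad\|\psi^{-1}\|\asymp\|\psi\|.
\]
Positivity of the incidence matrices gives $r_0>0$ with $\la\lambda_0,ax\ra\ge e^{r_0}\la\lambda_0,x\ra$ on $V$. Hence $\|\psi\|\gg e^{r_0n}$ on $\Gamma_n$. By (1), the letters uniformly contract the Hilbert metrics of $V^+$ and $U^+$. So $\psi V$ and $\psi^TU$ have angular diameter $O(e^{-cn})$.

For $x\in V$ put
\[
\rho(x)=\vol\{\lambda\in U:\la\lambda,x\ra\le1\},\qquad p_x(\psi)=\rho(\psi x)/\rho(x)\asymp\|\psi\|^{-d}.
\]
By (2), $p_x$ is a probability on each $\Gamma_n$, and $p_x(\psi\sigma)=p_{\sigma x}(\psi)p_x(\sigma)$. For $P>1$, let $\mathcal C_P$ be the set of words of norm at least $P$ whose proper prefixes all have norm less than $P$.

\begin{lemma}\label{lem:words}
The following statements hold, as do their transposed versions, in which $U$ and $V$, and prefixes and suffixes, are exchanged.
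\begin{enumerate}
\item $\#\{\psi:\|\psi\|\le P\}\ll P^d$, and $\sum_{\Gamma_n}\|\psi\|^{-d+\kappa}\le C^n$.
\item For $T\ge1$, the sum of $\|\psi\|^{-d}$ over the $\psi\in\mathcal C_P$ with $\|\psi\|\ge TP$ is $O(T^{-\kappa})$.
\item Let $T\ge2$ and let $\psi$ have at least $C\log T$ letters. If $\la\zeta,y\ra>|\zeta||y|/T$ for some $y\in\psi V$, then $\psi^T\zeta\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\psi V\cap B_1$ with $P/2<\|\psi\|\le P$ have volume $\asymp P^{-d}$ and bounded overlap. With Theorem~\ref{thm:AR}(3), this gives (1). For the other two items write $\psi=\psi'a$ with $a\in\mathcal A$. The sum in (2) is
\[
\ll\sum_{\|\psi'\|<P}\|\psi'\|^{-d}(TP/\|\psi'\|)^{-\kappa}\ll T^{-\kappa}.
\]
In (3), the ratio $\la\zeta,\cdot\ra/\la\lambda_0,\cdot\ra$ on $\psi'V$ is constant up to a factor $1+\epsilon$, where $\epsilon$ is small if $C$ is large. So $\psi'^T\zeta$ makes an angle $O(\epsilon)$ with $\psi'^T\lambda_0\in U$, and lies in $U^+$. Now apply $a^T$.
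\end{proof}

\subsection{Mixing}
We use the following result of Avila, Gou\"ezel and Yoccoz \cite[Theorems 2.7 and 7.3]{AGY}. Let $T$ be a uniformly expanding full-branch Markov map of a John domain, such as a convex polytope, and let $r\ge r_0$ be a roof function with an exponential moment. Assume that $r$ and the logarithm of the Jacobian, composed with the inverse branches, have uniformly bounded derivatives. Assume also that there is no $C^1$ function $\varphi$ for which $r+\varphi-\varphi\circ T$ is constant on each branch. Then the suspension semiflow mixes $C^1$ functions exponentially, for its absolutely continuous invariant probability.

\begin{proposition}\label{prop:linear}
There is $c_0>0$ such that, for $z\in V$, $L\ge|z|$ and convex $D\subset B_L$,
\[
\#\{\psi\in\Gamma:\psi z\in D\}=c_0\,\rho(z)\vol(D\cap V)+O\bigl((L/|z|)^{d-\kappa}\bigr).
\]
\end{proposition}

\begin{proof}
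On $\PP V$ put $T[ax]=[x]$ and $r[ax]=\log(\la\lambda_0,ax\ra/\la\lambda_0,x\ra)$. The Jacobian is $e^{dr}$, and only the last hypothesis needs an argument. If it failed, then $N(x)=\la\lambda_0,x\ra e^{\varphi[x]}$ would satisfy $N(ax)=c_aN(x)$. Iterating $a$ shows that $N$ is then proportional to $\la\lambda_a,\cdot\ra$, where $\lambda_a\in a^TU$ is the leading eigenvector of $a^T$. This cannot hold for two different letters.

The suspension is $V$ modulo $ax\sim x$, with the dilation flow and the invariant measure $\rho(x)dx$. So, for $C^1$ functions $F,W$ supported in the shell $1<\la\lambda_0,\cdot\ra<e^{r_0}$, mixing of $F/\rho$ and $W$ reads
\[
L^{-d}\sum_\psi\int_VF(\psi y/L)W(y)\,dy=c_0\int_VF\int_VW\rho+O(L^{-c}\|F\|_{C^1}\|W\|_{C^1}).
\]
Rescale $z$ into the middle of the shell. Take for $W$ a probability density on $V$ supported within $\epsilon$ of $z$, so that $|\psi y-\psi z|\ll\epsilon|\psi z|$ on its support. Bound the indicator of $D/L$ above and below by functions smoothed at scale $\epsilon$, and split these into shells by a partition of unity. Taking $\epsilon$ to be a small negative power of $L$ gives the result.
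\end{proof}

\section{Lengths in train track charts}

Call a measurable map $u\colon U\to V$ \emph{admissible} if it is homogeneous of degree $0$, $|u|\asymp1$, and
\[
|\sigma u(\lambda)-\sigma u(\lambda')|\ll e^{-c\|\sigma\|}\qquad(\sigma\in\Gamma,\ \lambda,\lambda'\in\sigma^TU).
\]
Its \emph{orbit} consists of the points $x_\sigma=\sigma u(\sigma^T\lambda_0)$. They satisfy
\begin{equation}\label{eq:orbit}
x_\sigma\in\sigma V,\qquad|x_\sigma|\asymp\|\sigma\|,\qquad\psi^{-1}x_{\psi\sigma}=x_\sigma+O(e^{-c\|\sigma\|}).
\end{equation}

\begin{proposition}\label{prop:length}
Let $Y$ be a marked hyperbolic surface. If $\phi\in\Gamma$ has sufficiently many letters, there is an admissible map such that, for all $\sigma\in\Gamma$ and all carried curves $\alpha$,
\[
\ell_Y(f_\phi f_\sigma\alpha)=\la\w(\alpha),x_\sigma\ra+O\bigl(|\w(\alpha)|e^{-c\|\sigma\|}\bigr).
\]
\end{proposition}

\begin{proof}
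We first find vectors $y_\sigma$ such that
\begin{equation}\label{eq:y}
\ell_Y(f_\sigma\alpha)=\la\w(\alpha),y_\sigma\ra+O\bigl(|\w(\alpha)|e^{-cP}\bigr),\qquad P=\|\sigma\|.
\end{equation}
We may assume that $P$ is large. Fix $x\in V$. The flat surfaces $q=q(\sigma^T\lambda_0/P,x)$ and $q'=q(\lambda_0,\sigma x/P)$ stay in a compact set. By \eqref{eq:equiv}, $q$ is the image of $f_\sigma q'$ under $\operatorname{diag}(P^{-1},P)$. Thus $f_\sigma\tau$ is realized on $q$ with a base of length $O(1/P)$ and bands of height $\asymp P$. Moreover, the open base is the middle segment of a rectangle of height $\asymp P$ without singularities.

Realize each train path along the cores of the bands, slanting it slightly inside this rectangle. It is transverse to the horizontal foliation, so its lifts minimize vertical variation between their points. They are therefore quasi-geodesics in the universal cover of $q$, and hence in that of $Y$, with uniform constants.

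All the paths through a given lift of the base stay a bounded distance apart for a length $\gg P$ on both sides of it. By the Morse lemma, the corresponding hyperbolic geodesics do the same. So they all pass within $O(e^{-cP})$ of one point, at bounded distance from that lift. Choose these points equivariantly. Along a lift of a closed path, they are $\asymp P$ apart and project to the axis in their natural order. Hence $\ell_Y(f_\sigma\alpha)$ is the sum of their successive distances over a period, up to $O(e^{-cP})$ per term. Each distance depends only on the band that is crossed. This proves \eqref{eq:y}.

The function $\ell_Y$ is convex on $U^+$ \cite[Appendix A]{Mir04}. Let $u_0(\lambda)$ be its subgradient of least norm. By \eqref{eq:y} and the density of rational weights, the convex function $\lambda\mapsto\ell_Y(\sigma^T\lambda)-\la\lambda,y_\sigma\ra$ is $O(|\lambda|e^{-cP})$ on $U^+$. So its subgradients on $U$ are $O(e^{-cP})$. In other words,
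\[
\sigma u_0(\lambda)=y_\sigma+O(e^{-c\|\sigma\|})\qquad(\lambda\in\sigma^TU).
\]
On $U$ the map $u_0$ is bounded, and $\la\lambda,u_0(\lambda)\ra=\ell_Y(\lambda)\gg|\lambda|$. By the transposed Lemma~\ref{lem:words}(3), $u(\lambda)=\phi\,u_0(\phi^T\lambda)$ lies in $V$ once $\phi$ is long. The last display and \eqref{eq:y}, applied to the word $\sigma\phi$, give the remaining assertions.
\end{proof}

\begin{lemma}\label{lem:macro}
For every admissible $u$ there is $c_u>0$ such that, for $L\ge1$ and convex $D\subset B_L$,
\[
\#\{\sigma:x_\sigma\in D\}=c_u\vol(D\cap V)+O(L^{d-\kappa}).
\]
\end{lemma}

\begin{proof}
Discard the words of norm less than $L^{1/2}$. Write the others as $\psi\sigma$, where $\sigma$ is the shortest suffix of norm at least $L^{1/2}$. By Lemma~\ref{lem:words}, the suffixes with $\|\sigma\|>L^{3/4}$ contribute $O(L^{d-\kappa/4})$. For the others $x_{\psi\sigma}=\psi x_\sigma+O(1)$, and we apply Proposition~\ref{prop:linear} with $z=x_\sigma$. The errors add up to $O(L^{d-\kappa/4})$. Finally,
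\[
\rho(x_\sigma)=(1+O(1/L))\vol\{\lambda\in\sigma^TU:\la\lambda,u(\lambda)\ra\le1\},
\]
and the cones $\sigma^TU$ tile $U$ up to a proportion $O(L^{-\kappa/4})$. So we may take $c_u=c_0\vol\{\lambda\in U:\la\lambda,u(\lambda)\ra\le1\}$.
\end{proof}

\section{Equidistribution}

Throughout this section an admissible map $u$ is fixed. Let $\chi\ge0$ be smooth and supported in $[1,2]$, with $\int\chi(t)t^{-d}dt=1$. We consider the orbit and its radial average,
\[
\nu_0=\frac1{c_u}\sum_\sigma\delta_{x_\sigma},\qquad\nu_\chi=\frac1{c_u}\sum_\sigma\int\delta_{tx_\sigma}\,\chi(t)\,dt .
\]
Let $G_\Sigma$ be the centered Gaussian density with covariance $\Sigma$, and abbreviate $G_{h^2I}$ to $G_h$. Put $\Psi(t)=|t|\log(1+|t|)$, a convex function.

\begin{theorem}\label{thm:equi}
Let either $\nu=\nu_0$ and $v=0$, or $\nu=\nu_\chi$ and $0<v<1/(d-1)$. Put $\eta=\nu-\vol|_V$. There are $A,\theta>0$ such that, for $L\ge1$ and $0<h\le L$,
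\[
J(L,h):=L^{-d}\int_{B_L}\Psi(\eta*G_h)\le A\,(hL^v)^{-\theta}.
\]
\end{theorem}

We deduce this from two propositions, proved afterwards. Put $\kappa_0=\kappa/(4d)$, and let $\partial_r$ be the derivative in the unit radial direction.

\begin{proposition}\label{prop:radial}
For $L\ge1$ and $0<h\le L^{1-\kappa_0}$,
\[
h\int_{B_L}|\partial_r(\eta*G_h)|\ll L^d\min\{1,(hL^v)^{-c}\}.
\]
\end{proposition}

A \emph{deficit} on a Euclidean space is a continuous nonincreasing function $K\ge0$ on the positive definite matrices such that
\begin{equation}\label{eq:sub}
K(\Sigma)-K(\Sigma+S)\ge K(\Sigma')-K(\Sigma'+S)\qquad(\Sigma\preceq\Sigma',\ S\succeq0).
\end{equation}
For $b\in\Gamma$ put $\Sigma_b=(b^Tb)^{-1}$, so that $\|b\|^{-2}I\preceq\Sigma_b\preceq C\|b\|^2I$. We write $\Pi_E$ for the orthogonal projection onto a subspace $E$, and $P_x=\Pi_{x^\perp}$.

\begin{proposition}\label{prop:spread}
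Let $\theta>0$ be small enough in terms of $v$, and let $\epsilon>0$. For infinitely many $n$ there are $M\ge2$ and a real random variable $Z$, bounded above, such that
\[
\sum_{b\in\Gamma_n,\ \|b\|>M}\|b\|^{-d+2\theta}\le\epsilon,\qquad M^{\theta v}\log M\cdot\EE e^{-\theta Z}\le\epsilon,
\]
and such that, for every $x\in V$ and every deficit $K$ on $x^\perp$,
\begin{equation}\label{eq:spread}
\sum_{b\in\Gamma_n}p_x(b)\,K(P_x\Sigma_bP_x)\le\EE K(e^{2Z}P_x).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Since $|\eta|(B_r)\ll r^d$, we have $J(L,h)\ll\log(2L/h)$. This suffices if $h\le1/L$ or if $L$ is bounded. By Lemma~\ref{lem:macro}, $\eta(D)\ll L^{d-\kappa}$ for convex $D\subset B_L$, for both choices of $\nu$. Writing $G_h$ as a superposition of indicators of balls, we get $|\eta*G_h|\ll h^{-d}L^{d-\kappa}$ on $B_L$. This suffices if $h\ge L^{1-2\kappa_0}$.

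So let $L$ be large and $1/L\le h\le L^{1-2\kappa_0}$, and assume the bound for all radii at most $L/2$. Take $n,M,Z$ from Proposition~\ref{prop:spread}. Call a quantity \emph{negligible} if it is $O(L^{d-c})$, where the implied constant may depend on $n,M,Z$, but $c$ may not. Neither may depend on $A$.

\emph{Localization.} Let $D\subset B_L$ be convex, and let $r^2I\preceq\Sigma\preceq L^{2-2\kappa_0}I$. By Lemma~\ref{lem:macro}, the $L^{1-\kappa_0/2}$-neighborhood of $\partial D$ has $|\eta|$-measure $O(L^{d-\kappa_0/2})$. Hence
\begin{equation}\label{eq:loc1}
\|1_D\cdot(\eta*G_\Sigma)-\eta|_D*G_\Sigma\|_1\ll L^{d-\kappa_0/2},
\end{equation}
and the same holds for the kernel $r\nabla G_r$. Both functions in \eqref{eq:loc1} are $O((L/r)^d)$, so
\begin{equation}\label{eq:loc2}
\int_D\Psi(\eta*G_\Sigma)=\int\Psi(\eta|_D*G_\Sigma)+O\bigl(L^{d-\kappa_0/2}\log(2L/r)\bigr).
\end{equation}
Put $\kappa_1=\kappa_0/(10d)$. We apply these estimates to $O(L^{d\kappa_1})$ sets at a time, so the total error is negligible.

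\emph{Removing a prefix.} Consider the $b\in\Gamma_n$ with $\|b\|\le L^{\kappa_1}$. By Lemmas~\ref{lem:words}(1) and~\ref{lem:macro}, their cones $bV$ cover $B_L$ up to a set of negligible $|\eta|$-measure. By \eqref{eq:loc1}, the integral of $\Psi(\eta*G_h)$ over this set is negligible as well.

By \eqref{eq:orbit}, $b^{-1}$ maps the part of the orbit in $bV$ to the whole orbit, up to displacements $O(e^{-c\sqrt L})$ and $O(L^{d/2})$ exceptional points. It also preserves volume. Applying \eqref{eq:loc2} before and after this change of variables, we obtain
\begin{equation}\label{eq:cut}
L^dJ(L,h)\le\sum_{b\in\Gamma_n,\ \|b\|\le L^{\kappa_1}}\ \int_{V\cap B_{L_b}}\Psi(\eta*G_{h^2\Sigma_b})+\text{negligible}.
\end{equation}
Here $L_b=C2^{-j}L$ when $2^j\le\|b\|<2^{j+1}$. We take $n$ so large that $L_b\le L/2$.

\emph{Prefixes of large norm.} By \eqref{eq:loc2} and Jensen's inequality, the term of $b$ is at most $L_b^dJ(L_b,h/\|b\|)$, up to the localization error. By induction, the words with $\|b\|>M$ contribute at most $C\epsilon AL^d(hL^v)^{-\theta}$ plus a negligible amount.

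\emph{Prefixes of small norm.} Now consider the words with $\|b\|\le M$ and a given $j$, and write $L'=L_b$. Cut $V\cap B_{L'}$ into cells $D$ by a cubical grid of side $L^{1-\kappa_1}$. For each cell let $x=x_D$ be the unit vector in the direction of one of its points, and put
\[
K_D(\Sigma)=\int\varphi(1+\eta|_D*G_\Sigma),\qquad\varphi(t)=t\log t-t+1 .
\]
Note that $\varphi(1+t)\asymp\Psi(t)$ for $t\ge-1$.

The function $K_D$ is a deficit. Indeed, let $f=1+\eta|_D*G_\Sigma$. Then $K_D(\Sigma)-K_D(\Sigma+S)$ is the $G_S$-average, over $z$, of the relative entropy $\int(f_1\log(f_1/f_2)-f_1+f_2)$ of $f_1=f(\cdot-z)$ with respect to $f_2=f*G_S$. This is nonnegative. By joint convexity, it does not increase when $f$ is convolved with a probability measure.

Put $h_1=h/M$ and $H=(CM+\sup e^Z)h$, and let
\[
\Delta_D=K_D(h_1^2I)-K_D(h_1^2I+2H^2xx^T).
\]
Every $\Sigma\succeq0$ satisfies $\frac12P_x\Sigma P_x\preceq\Sigma+\la\Sigma x,x\ra xx^T$. So \eqref{eq:sub} and monotonicity give
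\[
K_D(h^2\Sigma_b)\le K_D(h^2\Sigma_b+2H^2xx^T)+\Delta_D\le K_D\bigl(H^2xx^T+\tfrac12h^2P_x\Sigma_bP_x\bigr)+\Delta_D .
\]
The function $S\mapsto K_D(H^2xx^T+\frac12h^2S)$ is a deficit on $x^\perp$, and $H\ge he^Z$. So \eqref{eq:spread} yields
\[
\sum_bK_D(h^2\Sigma_b)\ll2^{jd}\Bigl(\EE K_D\bigl(\tfrac12h^2e^{2Z}I\bigr)+\Delta_D\Bigr).
\]
Sum over $D$ and use \eqref{eq:loc2}, noting that $\EE|Z|<\infty$. Up to a negligible error, the first terms give at most
\[
CL^d\,\EE J(L',he^Z/\sqrt2)\le CAL^d(hL^v)^{-\theta}M^{\theta v}\,\EE e^{-\theta Z}.
\]
There are $O(\log M)$ values of $j$, so the total is again at most $C\epsilon AL^d(hL^v)^{-\theta}$.

\emph{The cost of radial blurring.} Let $f=1+\eta|_D*G_{h_1}$ and $F=h_1|\partial_xf|$. The function $t\mapsto K_D(h_1^2I+txx^T)$ is convex by \eqref{eq:sub}. By the heat equation, its derivative at $0$ is $-\frac12\int(\partial_xf)^2/f$. Therefore
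\[
\sum_D\Delta_D\le\frac{H^2}{h_1^2}\sum_D\int\frac{F^2}f\le\frac{H^2}{h_1^2}\Bigl(\sum_D\int F\Bigr)^{1/2}\Bigl(\sum_D\int\frac{F^3}{f^2}\Bigr)^{1/2}.
\]
We have $f=\mu*G_{h_1}$ with $\mu=\vol+\eta|_D\ge0$. Jensen's inequality gives $F^3/f^2\le\mu*(|\cdot/h_1|^3G_{h_1})$. By Lemma~\ref{lem:macro}, the integral of this function over the tripled grid cube is $O(L^{d-d\kappa_1})$. Outside that cube $f\ge1/2$, and the Gaussian tails contribute $O(1)$. So the last sum is $O(L^d)$.

On $D$ we have $|x_D-y/|y||\ll L^{1-\kappa_1}/|y|$. With the gradient version of \eqref{eq:loc1}, this shows that $\sum_D\int F$ is at most $h_1\int_{B_L}|\partial_r(\eta*G_{h_1})|$ plus a negligible amount. Proposition~\ref{prop:radial} bounds this integral.

\emph{Conclusion.} Fix $\theta$ small compared with the exponents $c$ above, and recall that $hL^v\le L^2$. We have shown that
\[
J(L,h)\le(C_1\epsilon A+C_2)(hL^v)^{-\theta},
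\]
where $C_1$ is independent of $\epsilon,n,M,Z,A$, and $C_2$ is independent of $A$. Choose $\epsilon=1/(2C_1)$. Then choose $A\ge2C_2$ large enough for the cases treated at the beginning. This closes the induction.
\end{proof}

\subsection{Radial smoothness}

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
The measure $\vol|_V$ contributes $O(hL^{d-1})$, from the boundary of $V$. Each point of the orbit contributes $O(1)$, and those outside $B_{2L}$ contribute $O(1)$ in total. For a unit mass at $x$, replacing $\partial_r$ by the derivative in the fixed direction $x/|x|$ costs $O(h/|x|)$.

If $\nu=\nu_\chi$, an integration by parts in $t$ now shows that $x_\sigma$ contributes $O(h/|x_\sigma|)$. The sum is $O(hL^{d-1})=O(L^{d-\kappa_0})$, which is enough.

Let $\nu=\nu_0$. We may assume that $h$ is large, and we may discard $O(L^dh^{-c})$ points. Put
\[
P=(L/h)^{1/2}\ge h^{\kappa_0/2},\qquad Q=hP=L/P,\qquad T=h^{\kappa_0/(8d)}.
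\]

\emph{Spacing of the suffixes.} Let $\mathcal G$ be the set of words $\sigma$ with $Q/T\le\|\sigma\|\le CQ$ that satisfy two further conditions: the prefix $\phi\in\mathcal C_{P/T^2}$ of $\sigma$ has norm at most $P/T$, and $\phi^{-1}x_\sigma$ is at distance at least $h$ from $\partial V$.

For a given $\phi$, the points $\phi^{-1}x_\sigma$ lie in a ball of radius $N\asymp Q/\|\phi\|$, where $hT\ll N\ll hT^2$. By \eqref{eq:orbit}, Lemma~\ref{lem:macro} applies to them. So the second condition excludes $O(N^dT^{-\kappa})$ of them. With Lemma~\ref{lem:words}(2), we see that $\mathcal G$ omits $O(Q^dT^{-\kappa})$ words of norm at most $CQ$.

Suppose that $\sigma,\sigma'\in\mathcal G$ and $|x_\sigma-x_{\sigma'}|\le h/P$. Then $|\phi^{-1}(x_\sigma-x_{\sigma'})|\ll h/T$. So $x_{\sigma'}\in\phi V$, and $\sigma'$ has the same prefix $\phi$ as $\sigma$. Also $|\la\phi^T\lambda_0,\phi^{-1}(x_\sigma-x_{\sigma'})\ra|\le h/P$, which confines $\phi^{-1}x_{\sigma'}$ to a slab of width $O(Nh/L)$. By Lemma~\ref{lem:macro}, the number of such $\sigma'$ for a given $\sigma$ is
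\[
\ll N^d(h/L+N^{-\kappa})\ll T^{2d}h^{d-\kappa_0}\le h^{d-\kappa_0/2}.
\]
Let $\mu=\sum_{\sigma\in\mathcal G}\delta_{x_\sigma}$. Apply Plancherel's theorem to the convolution of $\mu$ with the indicator of $B_{c/r}$. We get
\begin{equation}\label{eq:sieve}
\int_{B_r}|\hat\mu|^2\ll r^dQ^dh^{d-\kappa_0/2}\qquad(r\ge P/h).
\end{equation}

\emph{Choice of the prefixes.} Let $W=h^\epsilon$ with $\epsilon>0$ small. Let $\mathcal P$ be the set of $\psi\in\mathcal C_P$ with $\|\psi\|\le W^{1/(2d)}P$ that factor as $\psi_0\psi_1$, where $\psi_0$ has $\lceil C\log W\rceil$ letters and norm at most $W^{C'}$. Here $C$ is large, and $C'$ is large in terms of $C$. Then $\#\mathcal P\ll W^{1/2}P^d$. By Lemma~\ref{lem:words}(1) and (2), all but $O(L^dW^{-c})$ points of the orbit in $B_{2L}$ are of the form $x_{\psi\sigma}$ with $\psi\in\mathcal P$ and $\sigma\in\mathcal G$. Such a point equals $\psi x_\sigma+O(1)$ and has norm $\gg L/T$. Its direction is within $1/W$ of a fixed unit vector $e_\psi\in\psi V$.

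Multiply the Fourier transform of $h\partial_{e_\psi}G_h$ by smooth cutoffs in $|\zeta|$ and in $\la\zeta,e_\psi\ra$. This gives a kernel $k_\psi$ with $\|k_\psi-h\partial_{e_\psi}G_h\|_1\ll1/W$, whose Fourier transform is bounded and supported in
\[
\Xi_\psi=\{\zeta:\ |\zeta|\le W/h,\ |\la\zeta,e_\psi\ra|>1/(Wh)\}.
\]
Let $\Omega_\psi$ be the $Wh$-neighborhood of the support of $\psi_*\mu$. Each of the approximations just described costs $O(1/W)$ per point, and so does restriction to $\Omega_\psi$. Hence
\begin{equation}\label{eq:red}
h\int_{B_L}|\partial_r(\nu_0*G_h)|\ll\sum_{\psi\in\mathcal P}\int_{\Omega_\psi}|\psi_*\mu*k_\psi|+L^dW^{-c}.
\end{equation}
Since $\psi^{-1}\Omega_\psi\subset B_{CW^2Q}$, the volumes of the $\Omega_\psi$ add up to at most $W^{O(1)}L^d$.

\emph{Disjointness of the frequencies.} By Lemma~\ref{lem:words}(3), $\psi_0^T\Xi_\psi\subset\pm U$, and so $\psi^T\Xi_\psi\subset\pm\psi_1^TU$. The words $\psi_1$ for which $\pm\psi_1^TU$ contains a given vector are suffixes of one another, and only $O(\log W)$ of them have norm $PW^{O(1)}$. There are $W^{O(1)}$ choices of $\psi_0$. So the sets $\psi^T\Xi_\psi\subset B_{W^2P/h}$ have overlap at most $W^{O(1)}$.

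By Cauchy--Schwarz, Plancherel and \eqref{eq:sieve}, the square of the sum in \eqref{eq:red} is at most
\[
W^{O(1)}L^d\sum_\psi\int_{\psi^T\Xi_\psi}|\hat\mu|^2\ll W^{O(1)}L^d(P/h)^dQ^dh^{d-\kappa_0/2}=W^{O(1)}L^{2d}h^{-\kappa_0/2}.
\]
The exponent of $W$ does not depend on $\epsilon$, so a small $\epsilon$ gives the result.
\end{proof}

\subsection{General position}
Two subspaces are \emph{transverse} if their intersection is zero or their sum is the whole space.

\begin{lemma}\label{lem:general}
As $n\to\infty$, we have $p_x\{b\in\Gamma_n:\ b^{-1}E\text{ is not transverse to }F\}\to0$, uniformly in $x\in V$ and in subspaces $E,F\subset\RR^d$.
\end{lemma}

\begin{proof}
Let $\bH\subset\mathrm{SL}_d(\RR)$ be the Zariski closure of $\Gamma$. It is a group; let $\bH^\circ$ be its identity component as a Lie group. By prescribing a long prefix and a long suffix, we see that every matrix $y\lambda^T$ with $y\in V$ and $\lambda\in U$ is a limit of multiples of words. So every nonempty closed $\bH$-invariant subset of $\PP(\RR^d)$ contains $\PP V$. An orbit of minimal dimension is closed. It thus has interior, so it is open, and it is everything. Hence $\bH^\circ$ is transitive on $\PP(\RR^d)$. In particular it is irreducible and reductive. It contains a power of a letter, which has a simple leading eigenvalue, so its center is scalar. Thus $\bH^\circ$ is semisimple.

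Consider the space of functions on $\bH$ given by polynomials of degree at most $d$, with $\bH$ acting by right translation. Call a subspace $\cI$ \emph{proper} if its common zero set $\mathcal Z(\cI)$ contains no coset of $\bH^\circ$. By transitivity and Sard's theorem, $bF$ is transverse to $E$ for almost every $b\in\bH$. So the minors that express non-transversality span a proper subspace.

We claim that $\#\Gamma_l\cI\to\infty$ as $l\to\infty$, if $\cI$ is proper and $\mathcal Z(\cI)\ne\varnothing$. This number is nondecreasing in $l$. Suppose it is bounded. Then, for large $l$, the finite set $\Gamma_l\cI$ is preserved by all $w^{-1}w'$ where $w,w'$ are words of equal length. The Zariski closure of the group these generate is mapped into itself by each conjugation $y\mapsto a^{-1}ya$, so it is normal in $\bH$. All letters agree in the quotient, which is therefore abelian. So this subgroup contains $\bH^\circ$. Then $\bH^\circ$ fixes $\cI$, and $\mathcal Z(\cI)$ is a union of cosets, a contradiction.

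Having fewer than $N$ translates under a given set of words is a Zariski closed condition on $\cI$. By Noetherianity, for each $N$ there are $l$ and a finite set $\mathcal F\subset\Gamma_l$ such that $\#\mathcal F\cI\ge N$ for all $\cI$ as in the claim.

Let $\epsilon_j(n)$ be the supremum of $p_x(\Gamma_n\cap\mathcal Z(\cI))$ over all $x$ and all proper $\cI$ of dimension at least $j$. The identity
\begin{equation}\label{eq:markov}
p_x(\Gamma_{n+l}\cap\mathcal Z(\cI))=\sum_{w\in\Gamma_l}p_x(w)\,p_{wx}(\Gamma_n\cap\mathcal Z(w\cI))
\end{equation}
shows that $\epsilon_j(n)$ decreases to a limit $\epsilon_j$. We prove that $\epsilon_j=0$ by descending induction; for the largest $j$ the zero set is empty.

Suppose $\epsilon_{j+1}=0<\epsilon_j$. Choose $x_n$ and $\cI_n$ for which the left side of \eqref{eq:markov} tends to $\epsilon_j$. Then $p_{wx_n}(\Gamma_n\cap\mathcal Z(w\cI_n))\to\epsilon_j$ for each $w\in\mathcal F$. All the $p_x$ are comparable. So, for one fixed $x$, we obtain $N$ events of probability at least $\epsilon_j/C$, whose pairwise intersections have probability at most $\epsilon_{j+1}(n)\to0$. Hence $N\epsilon_j\le C$ for every $N$, a contradiction.
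\end{proof}

\subsection{Transverse spreading}
Put $m=d-1$. Call subspaces $E$ and $F$ \emph{$\delta$-transverse} if they are transverse and $\Pi_E+\Pi_F\succeq\delta\,\Pi_{E+F}$.

\begin{lemma}\label{lem:proj}
Given $\epsilon,\delta\in(0,1)$, there is $c\in(0,1)$ with the following property. For every deficit $K$ on $\RR^m$, every $\Sigma\succ0$ and every $t>0$, there is a subspace $F$ such that every $E$ that is $\delta$-transverse to $F$ satisfies
\[
K(\Sigma)-K(\Sigma+t\Pi_E)\ge\Bigl(\frac{\dim E}m-\epsilon\Bigr)\bigl(K(\Sigma)-K(\Sigma+ctI)\bigr).
\]
\end{lemma}

\begin{proof}
Let $N=\lceil1/\epsilon\rceil$, $c=(\delta/2)^N$ and $z=K(\Sigma)-K(\Sigma+ctI)$. For $0\le i\le N$ put
\[
D_i(E)=K(\Sigma)-K\bigl(\Sigma+(\delta/2)^it\,\Pi_E\bigr)-z\dim E/m .
\]
The numbers $\min D_i$ lie in $[-z,0]$ and are nonincreasing. So $\min D_i-\min D_{i+1}\le\epsilon z$ for some $i<N$. Let $F$ minimize $D_i$. Since $\Pi_E+\Pi_F-\Pi_{E\cap F}\succeq\frac\delta2\Pi_{E+F}$, inequality \eqref{eq:sub} gives
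\[
D_i(E)+D_i(F)\ge D_{i+1}(E+F)+D_{i+1}(E\cap F).
\]
One of the two subspaces on the right is $0$ or $\RR^m$, where $D_{i+1}\ge0$. Hence $D_i(E)\ge\min D_{i+1}-\min D_i\ge-\epsilon z$. We conclude because $D_0\ge D_i$.
\end{proof}

The invariant measure of the map $T$ in Proposition~\ref{prop:linear} gives mass $\asymp\|b\|^{-d}$ to $\PP(bV)$, and it is ergodic. So the Furstenberg--Kesten theorem provides exponents $\Lambda_1\ge\dots\ge\Lambda_d$, with $\Lambda_1>0$ and sum zero. If $b\in\Gamma_n$ has law $p_x$, then $\frac1n$ times the logarithm of its $j$-th singular value tends to $\Lambda_j$ in $L^1$, uniformly in $x$.

\begin{lemma}\label{lem:step}
Let $0<\epsilon<1/m$. For all large $n$, inequality \eqref{eq:spread} holds, for all $x$ and $K$, with a variable $Z$ that is bounded above and satisfies
\[
\EE e^{-\kappa Z/2}<\infty,\qquad\EE Z\ge n(\Lambda_1/m-C\epsilon).
\]
Here $C$ does not depend on $\epsilon$.
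\end{lemma}

\begin{proof}
We identify $x^\perp$ with $\RR^m$. Put $e_j=-\Lambda_{d+1-j}$ for $1\le j\le m$, so that $e_1\ge\dots\ge e_m$ and $\sum e_j=\Lambda_1$. Write $b=b'w$ with $w\in\Gamma_{n_0}$. Let $E_j'$ be spanned by the top $j$ eigenvectors of $\Sigma_{b'}$, and put $E_j=P_xw^{-1}E'_j$.

Given $b'$, the law of $w$ is comparable to $\|w\|^{-d}$. We can choose $n_0$ and $\delta$, depending only on $\epsilon$, such that for any given subspaces $F_j\subset x^\perp$ the following holds for all $j$ with probability at least $1-\epsilon/2$:
\[
\dim E_j=j,\qquad E_j\text{ is $\delta$-transverse to }F_j,\qquad P_xw^{-1}\Pi_{E'_j}(w^{-1})^TP_x\succeq\delta\,\Pi_{E_j}.
\]
Indeed, by Lemma~\ref{lem:general}, $w^{-1}E_j'$ is transverse to $\RR x$ and to $\RR x+F_j$ for a finite set of $w$ of nearly full probability. These conditions are open, and the configurations $(\RR x,E_j',F_j)$ lie in a compact set, so $\delta$ can be taken uniform.

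For large $n$, with probability at least $1-\epsilon/2$, the $j$-th eigenvalue of $\Sigma_{b'}$ is at least $e^{2n(e_j-\epsilon/2)}$ for all $j\le m$. Call $b$ \emph{good} if both events occur.

Fix $z\in[0,\epsilon n]$, and put $s_j=n(e_j-\epsilon)-z$ and $t_j=e^{2s_j}$. If $e_j>e_{j+1}$, let $F_j$ be given by Lemma~\ref{lem:proj} for $\Sigma=t_{j+1}I$ and $t=t_j-t_{j+1}$. Let the other $F_j$ be zero. For good $b$ define
\[
S_j=t_mI+\sum_{j\le i<m}(t_i-t_{i+1})\Pi_{E_i}\preceq t_jI .
\]
If $n$ is large, then $P_x\Sigma_bP_x\succeq m\,t_j\Pi_{E_j}$ for each $j$, and so $P_x\Sigma_bP_x\succeq S_1$. By \eqref{eq:sub} and Lemma~\ref{lem:proj},
\[
K(S_{j+1})-K(S_j)\ge(j/m-\epsilon)\bigl(K(t_{j+1}I)-K(ct_jI)\bigr)_+ .
\]
Let $\mu$ be the measure on $(-\infty,\infty]$ with $K(e^{2s}I)=\mu((s,\infty])$, and put $l=\frac12\log(1/c)$. Summing the last inequality over $j$ gives $K(P_x\Sigma_bP_x)\le\int\omega\,d\mu$, where $\omega\le1$, $\omega(s)=0$ for $s\le s_m$, and
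\[
\omega(s)\le\tfrac1m\#\{j:s_j<s\}+\epsilon+\#\{j:s_j-l<s\le s_j\}.
\]
For the words that are not good, we use the same bound with $\omega(s)=1_{s>-\log\|b\|}$. Recall that $p_x\{\log\|b\|>-s\}\le C^ne^{\kappa s}$ by Lemma~\ref{lem:words}(1).

Now average over $b$, and then uniformly over $z$. The last count in the display averages to at most $ml/(\epsilon n)\le\epsilon$ for large $n$. So the left side of \eqref{eq:spread} is at most $\int\Phi\,d\mu$, where
\[
\Phi(s)=\min\Bigl\{1,\ \tfrac1m\#\{j:n(e_j-2\epsilon)<s\}+\min\{3\epsilon,C^ne^{\kappa s}\}\Bigr\}.
\]
This function depends on neither $x$ nor $K$. Define $Z$ by $\PP(Z<s)=\Phi(s)$. Then $\int\Phi\,d\mu=\EE K(e^{2Z}I)$, $Z\le ne_1$, and $\EE e^{-\kappa Z/2}<\infty$. Finally, for large $n$,
\[
\EE Z\ge n(\Lambda_1/m-2\epsilon)-\int_{-\infty}^{ne_1}\min\{3\epsilon,C^ne^{\kappa s}\}\,ds\ge n(\Lambda_1/m-C\epsilon).\qedhere
\]
\end{proof}

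\begin{proof}[Proof of Proposition~\ref{prop:spread}]
As $v<1/m$, we can choose $\epsilon_0>0$ with $v(\Lambda_1+2\epsilon_0)<\Lambda_1/m-2\epsilon_0$. Lemma~\ref{lem:step} gives a large $n_1$ and a variable $Z_1$ with $\EE Z_1\ge n_1(\Lambda_1/m-\epsilon_0)$. We may assume that the mean of $\log\|b\|$ on $\Gamma_{n_1}$ is at most $n_1(\Lambda_1+\epsilon_0/2)$ for every $p_x$. Then there is $s>0$ such that the mean of $\|b\|^s$ is at most $e^{sn_1(\Lambda_1+\epsilon_0)}$.

Inequality \eqref{eq:spread} can be iterated. Let $b=b'w$, and consider the isomorphism $\Theta=P_xw^{-1}\colon(wx)^\perp\to x^\perp$. Then
\[
P_x\Sigma_bP_x=\Theta(P_{wx}\Sigma_{b'}P_{wx})\Theta^T,\qquad\Theta\Theta^T=P_x\Sigma_wP_x,
\]
and $S\mapsto K(\Theta S\Theta^T)$ is a deficit. So \eqref{eq:spread} holds for each multiple $n$ of $n_1$, with $Z$ a sum of $n/n_1$ independent copies of $Z_1$.

Put $M=e^{n(\Lambda_1+2\epsilon_0)}$. For small $\theta$, the two quantities to be bounded are
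\[
O\bigl(M^{2\theta}e^{-s\epsilon_0n}\bigr)\qquad\text{and}\qquad O\bigl(nM^{\theta v}e^{-\theta n(\Lambda_1/m-2\epsilon_0)}\bigr).
\]
Both tend to $0$ as $n\to\infty$.
\end{proof}

\section{Counting}

We return to the orbit $\cO=\Mod(X)\cdot\gamma$. A \emph{piece} is a subset $\{\alpha_\sigma\}_{\sigma\in\Gamma}$ of $\cO$, indexed injectively, such that
\begin{equation}\label{eq:piece}
\vec\ell_X(\alpha_\sigma)=\pi x_\sigma+O(e^{-c\|\sigma\|}).
\end{equation}
Here $(x_\sigma)$ is the orbit of an admissible map, and $\pi\colon\RR^d\to\RR^k$ is a linear map whose coordinates are positive on $\overline V\smallsetminus0$.

\begin{proposition}\label{prop:pieces}
There is a countable family of pieces with the following properties. Any two of them share $o(R^d)$ elements of $s_{X,R,\gamma}$. For each $\epsilon>0$, a fixed finite number of them contain all but $\epsilon R^d$ elements of $s_{X,R,\gamma}$ for all large $R$.
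\end{proposition}

\begin{proof}
By minimality, finitely many translates of $U$ cover $\ML\smallsetminus0$. The cones $f_\phi U=\phi^TU$ are nested or disjoint, and their diameters tend to zero. By subdividing, we find mapping classes $g_1,g_2,\dots$ such that the cones $g_iU$ are disjoint and cover almost all of $\ML$. By subdividing further, we may assume that the conclusion of Proposition~\ref{prop:length} holds for $\ell_X(g_if_\sigma\alpha)$, for each $i$.

Let $\cO_U$ be the set of $\alpha\in\cO$ all of whose components are carried, with $\w(\alpha)\in U$. If $\alpha=f_a\alpha'$ with $\alpha'\in\cO_U$ and $a\in\mathcal A$, then $\w(\alpha)\in a^TU$, which determines $a$. Removing letters in this way shrinks the integral vector $\w(\alpha)$ exponentially, so the process stops. Thus every element of $\cO_U$ is uniquely of the form $f_\sigma\alpha^*$, where $\alpha^*\in\cO_U$ is a \emph{root}, an element from which no letter can be removed. Our family consists of the sets $\{g_if_\sigma\alpha^*\}_{\sigma\in\Gamma}$. They are pieces, with
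\[
\pi x=\bigl(m_j\la\w(\alpha^*_j),x\ra\bigr)_{1\le j\le k}.
\]

Fix $i$. Since $\ell_X(g_if_\sigma\alpha^*)\asymp\|\sigma\||\w(\alpha^*)|$, the piece of $\alpha^*$ has $O(R^d|\w(\alpha^*)|^{-d})$ elements in $s_{X,R,\gamma}$. For large $R$, Proposition~\ref{prop:linear} gives a matching lower bound. The constants in both bounds do not depend on $\alpha^*$. As $\#s_{X,R,\gamma}\ll R^d$, the series $\sum_{\alpha^*}|\w(\alpha^*)|^{-d}$ converges. So finitely many pieces exhaust $g_i\cO_U$, up to an arbitrarily small proportion.

It remains to compare the sets $g_i\cO_U$ with $\cO$. Let $\alpha^{(n)}\in\cO$ satisfy $\bar\alpha^{(n)}/t_n\to\lambda\in\ML\smallsetminus0$, with $t_n\to\infty$. We claim:
\begin{enumerate}
\item[(a)] if all $\alpha^{(n)}$ lie in $\cO_U$, then $\lambda\in\overline U$;
\item[(b)] if $\lambda\in U$ has maximal support, then $\alpha^{(n)}\in\cO_U$ for large $n$.
\end{enumerate}
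The carried geodesics form a closed set, in which those crossing a given lifted band form a compact open subset. So $\w$ is continuous on carried currents, which gives (a).

For (b), consider a limit of lifts of components of the $\alpha^{(n)}$. It cannot cross $\lambda$, since otherwise the self-intersection number of $\alpha^{(n)}$, which is constant, would be $\gg t_n$ along a subsequence. By maximality it is a leaf of $\lambda$. So, for large $n$, every segment of $\alpha^{(n)}$ of a given large length is close to a leaf. Two leaves that stay close for long enough share a long train path, by compactness and because a train path is determined by its endpoints. These train paths fit together, so $\alpha^{(n)}$ is carried. Continuity of $\w$ now gives (b).

By (a), the set $g_i\cO_U\cap g_j\cO_U$ with $i\ne j$ accumulates projectively on a null set of laminations. By (b), the set $\cO\smallsetminus\bigcup_{i\le N}g_i\cO_U$ accumulates only outside $\bigcup_{i\le N}g_iU$, up to a null set. Theorem~\ref{thm:ES} and the compactness of $\{\ell_X\le1\}$ in the space of currents complete the proof.
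\end{proof}

\section{Statistics}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a piece. Let $D$ be the bounded convex set of $x\in V$ for which the coordinates of $\pi x$ have sum at most $1$. By \eqref{eq:piece} and Lemma~\ref{lem:macro}, the conditions $\alpha_\sigma\in s_{X,R,\gamma}$ and $x_\sigma\in RD$ agree for all but $o(R^d)$ words, and they hold for $\sim c_u\vol(D)R^d$ words. Let $\sigma$ be uniform among those with $x_\sigma\in RD$, and let $y$ be uniform in $D$.

It is enough to prove (1) and (2) for $\vec\ell_X(\alpha_\sigma)$, with $\pi y$ in place of $\xi_\gamma$. Indeed, by Proposition~\ref{prop:pieces} the couplings can then be mixed over the pieces, and the resulting mixture of the variables $\pi y$ is necessarily the limit $\xi_\gamma$.

For (1), choose $h'\to\infty$ with $h'=o(h)$ and $h'\le\sqrt R$. Theorem~\ref{thm:equi} for $\nu_0$, Jensen's inequality for $\Psi$, and \eqref{eq:loc1} give
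\begin{equation}\label{eq:tv}
\|\eta|_{RD}*G_{h'}\|_1=o(R^d).
\end{equation}
So there is a coupling in which $x_\sigma+h'N=Ry+h'N'$ with probability $1-o(1)$, where $N$ and $N'$ are standard Gaussian vectors. Applying $\pi$ proves (1).

For (2), choose $\max\{0,\beta-1\}<v'<v<1/(d-1)$ and put $h'=R^{-v'}$. Take $\chi$ supported in $[1,1+\epsilon]$. Then \eqref{eq:tv} holds for $\nu_\chi$. A random point for the normalized measure $\nu_\chi|_{RD}$ has the form $tx_{\sigma'}$, where the law of $\sigma'$ is within $O(\epsilon)+o(1)$ of that of $\sigma$ in total variation. So we can arrange that
\[
tx_\sigma/R-y=R^{-1-v'}(N'-N)
\]
outside an event of probability $O(\epsilon)+o(1)$. The normalization of $\pi x$ is a locally Lipschitz function of $x$, homogeneous of degree $0$. Letting $\epsilon$ tend to $0$ slowly proves (2).

For the last assertion, note that the weights of carried simple closed curves span $\RR^d$. Let $\gamma$ consist of $d$ such curves with linearly independent weights. Then $\w(\gamma)\in U^+$, so $f_a\gamma\in\cO_U$ for any letter $a$. The components of its root have independent weights too, so $\pi$ is invertible for one of the pieces. Hence the laws of $\xi_\gamma$ and $\hat\xi_\gamma$ dominate positive multiples of Lebesgue measure on open subsets of $\RR^d$ and of the $(d-1)$-simplex respectively.

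On the other hand, $\#s_{X,R,\gamma}\ll R^d$. If (1) held with bounded $h$, then $\xi_\gamma$ would lie, with probability $1-o(1)$, in a union of $O(R^d)$ balls of radius $o(1/R)$. If (2) held with $\beta=d/(d-1)$, then $\hat\xi_\gamma$ would likewise lie in a union of $O(R^d)$ balls of radius $o(R^{-d/(d-1)})$. In both cases the union has volume $o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:llt}]
The density of $\xi_\gamma$ is bounded. So $R\xi_\gamma$ lies within $\epsilon h$ of a wall of the grid with probability $O(\epsilon)$. In the coupling of Theorem~\ref{thm:main}(1), the two vectors therefore lie in the same cube with probability $1-o(1)$. The second limit follows in the same way from Theorem~\ref{thm:main}(2) if $k\ge2$, and it is trivial if $k=1$.
\end{proof}

\begin{example}
Let $\gamma$ be a pants decomposition with all weights equal to $1$, and let $h\to\infty$ with $h=o(R)$. Consider the cubes $Q$ of the grid $h\mathbb Z^{3g-3}$ contained in $\{x\ge0:\sum x_i\le R\}$. For all but a vanishing proportion of them, the number of pants decompositions of type $\gamma$ with length vector in $Q$ is
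\[
(1+o(1))\,(6g-6)!\,\frac{\#s_{X,R,\gamma}}{R^{6g-6}}\int_Qx_1\cdots x_{3g-3}\,dx .
\]
In particular, on any given surface $X$, almost every list of $3g-3$ numbers in $[0,R]$ is within $\log\log R$ of the length vector of a pants decomposition of this type.
\end{example}

\end{document}
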